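\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Simultaneous All-Pay Contests with Complementarities:\\ Equilibrium and Optimal Network Defense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study two-player all-pay contests on $n$ battlefields in which a fixed prize is divided according to the set of battlefields won. For every monotone prize function, all equilibria have the same marginal bid distributions, which are concave and proportional across players. When the prize is submodular for one player, and hence supermodular for the other, we construct an equilibrium for all costs from a finite concave quadratic program. This solves the network General Lotto game of Aghajan, Paarporn, and Marden on every graph; its equilibria were known only on bipartite graphs. The bipartite payoff persists exactly when the fractional chromatic number is at most the larger of two and the defender-to-attacker budget ratio. The complete graph is the easiest network to defend, and computing the value is NP-hard in general.
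\end{abstract}

\section{Introduction}\label{sec:intro}

When two opponents fight on several fronts at once, the value of a front often depends on who holds the others. Network security is an example. A link carries traffic only if its operator controls both endpoints, whereas an attacker disables it by taking either one. Nodes are therefore complements for the operator and substitutes for the attacker. If the larger investment wins each node, both sides must randomize, and they must also decide how to correlate their investments across nodes.

How should they do so, and which networks are easiest to defend? With an additive prize, correlation is irrelevant and the contest separates into independent auctions. Without additivity, equilibria have been found for particular prize structures, one at a time. For the network game just described, \citet{APM2023} obtain equilibria on bipartite graphs and leave the other graphs with upper and lower bounds on the defender's guarantee. These bounds differ already for a triangle.

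We consider an attacker and a defender who bid simultaneously on $n$ battlefields. The higher bid wins each battlefield, and all bids are paid. Unit costs may differ across players and battlefields. The attacker's prize is a monotone function of the set that he wins, and the defender receives the remainder. We also treat the General Lotto version, in which costs are replaced by budgets that must hold in expectation.

We begin with a result for every monotone prize function, including weighted majority rules. On each battlefield, the two players' distributions of positive bids are proportional, and the factor is the ratio of their costs. Since equilibrium strategies are interchangeable, it follows that all equilibria have the same marginal distributions. These distributions are concave. The division of the prize is then determined by a game in which each player chooses only how to correlate the ranks of his or her bids.

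Our main result solves the contest whenever the attacker's prize is submodular. The defender draws one random number and ties all her bids to it. The attacker draws a random ordering of the battlefields and bids on each one according to its marginal contribution in that ordering. The distribution of the ordering maximizes a concave quadratic program, and bids and payoffs follow from it by explicit formulas. The domain is sharp: for any monotone prize that is not submodular, there are costs at which no equilibrium defense has this perfectly correlated form.

Applied to networks, this gives the value and equilibrium strategies for every graph and every pair of budgets. The fractional chromatic number decides whether a graph is as hard to defend as a bipartite one. The complete graph is uniquely easiest to defend, unless the defender's budget is so large that all graphs on the same nodes are equivalent. With equal budgets and $n$ nodes, the previous bounds placed her share of links between $1/4$ and $(n-1)/(2n)$. We show that the best network gives her exactly $(2n-1)/(6n)$.

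\medskip
\noindent\textbf{Related literature.}
\citet{KR2012} and \citet{PM2026} survey contests with interdependent battlefields. Equilibrium is well understood for a single battlefield \citep{BKV1996} and for additive General Lotto games \citep{Hart2008,KR2021}. The papers closest to ours are \citet{KR2018}, who solve systems composed of weakest-link and best-shot blocks, and \citet{APM2023}. A defense driven by one random number appears in both, and in the first-price AND--OR game of \citet{HKMN2011}. We identify the class of prizes for which such a defense is always optimal and solve the contest throughout that class. Systems that mix weakest-link and best-shot blocks need not belong to it, although our results on marginals apply to them.

A second strand studies simultaneous auctions. \citet{Szentes2007} treats two objects. \citet{SR2003} solve the three-object majority auction, and \citet{Ewerhart2022} finds another equilibrium of that game. Joint distributions therefore need not be unique. For Tullock battles with count-dependent prizes, \citet{KL2026} show that the players' expected costs are equal and are the same in all equilibria. In the all-pay setting we obtain this conclusion for the entire marginal distributions, under any monotone prize.

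We use several established ideas. Interchangeability through a zero-sum transformation follows \citet{KP2006} and \citet{Ewerhart2017}. Increasing transformations of bids are used by \citet{Szentes2005} to pass between auction formats, and the separation of marginals from their coupling is standard in Colonel Blotto games \citep{Roberson2006,PRL2022}. The facts about submodular functions go back to \citet{Edmonds1970}, \citet{Shapley1971}, and \citet{Lovasz1983}; \citet{Bach2019} relates them to optimal transport. On a single battlefield, our strategies are those of an all-pay auction with one informed bidder \citep{Siegel2014,PCAM2019}. Here that bidder's information is generated by his own randomization.

\section{Model}\label{sec:model}

An attacker $A$ (he) and a defender $D$ (she), both risk neutral, compete on the battlefields $\N=\{1,\ldots,n\}$. They simultaneously choose bid vectors $\bm x,\bm y\in\mathbb R_+^n$. Their unit costs on battlefield $i$ are $a_i>0$ and $d_i>0$. The ratio $\kappa_i=a_i/d_i$ measures the defender's advantage there. Put
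\[
S^>(\bm x,\bm y)=\{i:x_i>y_i\},\qquad S^\geq(\bm x,\bm y)=\{i:x_i\geq y_i\}.
\]
The attacker wins a set $S$ with $S^>\subseteq S\subseteq S^\geq$. The rule that selects $S$ is measurable and may be random. None of our results depends on it.

\paragraph{Prize functions.}
When the attacker wins $S$, he receives $g(S)$ and the defender receives $g(\N)-g(S)$. The following assumption is maintained throughout.

\begin{assumption}\label{ass:mon}
(i) Normalization. $g(\varnothing)=0<g(\N)$.

(ii) Monotonicity. $g(S)\leq g(T)$ whenever $S\subseteq T$.
\end{assumption}

The defender's prize from a set $T$ is $g^*(T)=g(\N)-g(\N\setminus T)$. It also satisfies Assumption~\ref{ass:mon}, so the two roles can be exchanged. The explicit solution requires one further condition.

\begin{assumption}\label{ass:sub}
Submodularity. $g(S\cup\{i\})-g(S)\geq g(T\cup\{i\})-g(T)$ whenever $S\subseteq T\subseteq\N\setminus\{i\}$.
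\end{assumption}

Equivalently, $g^*$ is supermodular. Examples are the weakest-link prize $g(S)=\mathbf 1\{S\neq\varnothing\}$, increasing concave functions of $|S|$, and the expected size of an independent cascade started from $S$ \citep{KKT2003}. Another is the total value of the services disabled by $S$, when each service needs every battlefield in a given subset.

\paragraph{Payoffs.}
A mixed strategy is the distribution of a random bid vector, written $\bm X$ for the attacker and $\bm Y$ for the defender. The two vectors are independent. Payoffs are
\[
\pi_A=\E\big[g(S)-\bm a\cdot\bm X\big],\qquad
\pi_D=\E\big[g(\N)-g(S)-\bm d\cdot\bm Y\big].
\]
Infinite expected bids yield payoff $-\infty$, so we consider only strategies with finite means.

\paragraph{Budgets.}
In the \textbf{General Lotto game}, bids are costless but must satisfy $\E\sum_iX_i\leq B_A$ and $\E\sum_iY_i\leq B_D$, where $B_A,B_D>0$. Each player maximizes his or her expected prize.

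\section{Equilibrium}\label{sec:equilibrium}

A player's best responses do not change when the opponent's cost is added to his or her payoff. The contest therefore has the same equilibria as the zero-sum game in which the attacker maximizes the expectation of
\[
L(\bm x,\bm y)=g(S)-\bm a\cdot\bm x+\bm d\cdot\bm y.
\]
Let $L^>$ and $L^\geq$ denote this expression with $S^>$ and $S^\geq$ in place of $S$. By monotonicity, $L^>\leq L\leq L^\geq$.

\subsection{Reduction to ranks}\label{subsec:ranks}

This subsection uses only Assumption~\ref{ass:mon}.

\begin{lemma}[Existence and interchangeability]\label{lem:value}
There is exactly one number $V$ for which some strategies $\bm X$ and $\bm Y$ satisfy
\begin{equation}\label{eq:optimal}
\E L^>(\bm X,\bm y)\geq V\quad\text{for all }\bm y,
\qquad
\E L^\geq(\bm x,\bm Y)\leq V\quad\text{for all }\bm x.
\end{equation}
Call a strategy \textbf{optimal} if it satisfies the corresponding inequality. The equilibria of the contest are exactly the pairs of optimal strategies.
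\end{lemma}

Appendix~\ref{app:value} proves the lemma by a routine finite approximation. An optimal strategy secures $V$ even if every tie is resolved against it, because its opponent could break ties at arbitrarily small cost in any case.

\begin{theorem}[Unique marginals]\label{thm:marginals}
If $\bm X$ and $\bm Y$ are optimal, then
\begin{equation}\label{eq:proportional}
a_i\,\P(X_i>b)=d_i\,\P(Y_i>b)\qquad\text{for all }i\in\N\text{ and }b\geq0.
\end{equation}
All equilibria have the same marginal distribution functions, and these are continuous and concave on $[0,\infty)$. In every equilibrium, the players have equal expected costs on each battlefield, and the attacker's expected prize is $V$.
\end{theorem}

Thus bids have a nonincreasing density and no atom except possibly at zero. For instance, every equilibrium of the three-object all-pay majority auction has the marginals found by \citet{SR2003}.

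The proof compares two deviations that shift outcomes in the same way: the attacker raises some bids, or the defender lowers some. Since neither is profitable, the attacker's additional cost must be at least the defender's saving.

Fix $i$. Let $R,R':\mathbb R_+\to\mathbb R_+$ be measurable maps at bounded distance from the identity, such that
\begin{equation}\label{eq:compatible}
x>R'(y)\quad\Longrightarrow\quad R(x)\geq y.
\end{equation}
Obtain $\widetilde{\bm X}$ from $\bm X$ by replacing $X_i$ with $R(X_i)$, and $\widetilde{\bm Y}$ from $\bm Y$ by replacing $Y_i$ with $R'(Y_i)$. Optimality gives $\E L^\geq(\widetilde{\bm X},\bm Y)\leq V\leq\E L^>(\bm X,\widetilde{\bm Y})$. By \eqref{eq:compatible}, $S^>(\bm X,\widetilde{\bm Y})\subseteq S^\geq(\widetilde{\bm X},\bm Y)$, so the prize term on the left is at least the one on the right. The cost terms must therefore satisfy
\begin{equation}\label{eq:compare}
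a_i\,\E\big[R(X_i)-X_i\big]\geq d_i\,\E\big[Y_i-R'(Y_i)\big].
\end{equation}

First take $b\geq0$, $\varepsilon>0$, and
\[
R(x)=x+\varepsilon\mathbf 1\{x>b\},\qquad R'(y)=y-\min\{(y-b)_+,\varepsilon\}.
\]
To check \eqref{eq:compatible}, suppose that $x>R'(y)$. If $x>b$, then $R(x)>R'(y)+\varepsilon\geq y$. If $x\leq b$, then $R'(y)<b$, which forces $y=R'(y)<x$. Dividing \eqref{eq:compare} by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $a_i\P(X_i>b)\geq d_i\P(Y_i>b)$. Exchanging the players gives the reverse inequality, which proves \eqref{eq:proportional}.

Equation \eqref{eq:proportional} holds for \emph{every} optimal $\bm X$ paired with \emph{every} optimal $\bm Y$. Holding one of them fixed determines the marginals of the other, so marginals are unique. Integrating over $b$ gives $a_i\E X_i=d_i\E Y_i$. The cost terms in $L$ then cancel in expectation, and $\E g(S)=V$.

For concavity, take $0\leq\ell<m$. Let $R$ send $(\ell,m]$ to $m$, let $R'$ send $(\ell,m]$ to $\ell$, and let both be the identity elsewhere. These maps satisfy \eqref{eq:compatible}. Combining \eqref{eq:compare} with \eqref{eq:proportional} yields
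\[
\E\big[(m-Y_i)\mathbf 1\{\ell<Y_i\leq m\}\big]\geq\E\big[(Y_i-\ell)\mathbf 1\{\ell<Y_i\leq m\}\big].
\]
In terms of the distribution function $F_i$ of $Y_i$, this says that
\begin{equation}\label{eq:trapezoid}
\frac1{m-\ell}\int_\ell^mF_i(b)\,db\geq\frac{F_i(\ell)+F_i(m)}2.
\end{equation}
Letting $\ell\uparrow m$ shows that $F_i$ has no jump at any $m>0$. A continuous function that is not concave lies strictly below one of its chords on the whole interior of that chord, and \eqref{eq:trapezoid} excludes this. Hence $F_i$ is concave. By \eqref{eq:proportional}, so is the distribution function of $X_i$. This proves Theorem~\ref{thm:marginals}.

\medskip
The theorem suggests measuring each bid by its rank in the defender's distribution. The distribution of each rank then depends only on $\kappa_i$.

\begin{definition}\label{def:rank}
An \textbf{attack rank vector} is a random vector $\bm u\in[0,1]^n$ with
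\[
\P(u_i>t)=\min\{1,(1-t)/\kappa_i\}\qquad\text{for all }i\in\N,\ t\in[0,1].
\]
A \textbf{defense rank vector} is a random vector $\bm v$ whose components are each uniform on $[0,1]$. In the \textbf{rank game}, the players choose the joint distributions of $\bm u$ and $\bm v$, which are drawn independently of each other. The defender pays the attacker $\E g(\{i:u_i>v_i\})$.
\end{definition}

\begin{proposition}[Rank reduction]\label{prop:rank}
(i) The rank game has a saddle point, and its value is $V$.

(ii) Set $a_i=B_D/B_A$ and $d_i=1$ for all $i$. After all bids are multiplied by a suitable common constant, any equilibrium of the contest is an equilibrium of the General Lotto game. The attacker's Lotto payoff is $V$.
\end{proposition}

Appendix~\ref{app:rank} contains the proof. By part (ii), it suffices to solve the game with costs.

\subsection{Explicit equilibrium under submodularity}\label{subsec:explicit}

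For an ordering $\sigma$ of $\N$, let $P_i^\sigma$ be the set of battlefields that precede $i$. The \emph{marginal contribution} of $i$ is
\[
w_i^\sigma=g(P_i^\sigma\cup\{i\})-g(P_i^\sigma)\geq0.
\]
We need two standard facts. First, under Assumption~\ref{ass:sub}, replacing $P_i^\sigma$ by $P_i^\sigma\cap S$ weakly raises each contribution, and the resulting sum over $i\in S$ telescopes. Thus
\begin{equation}\label{eq:greedy}
\sum_{i\in S}w_i^\sigma\leq g(S)\qquad\text{for all }S\text{ and }\sigma.
\end{equation}
Second, if $\sigma$ lists the components of $\bm u\in[0,1]^n$ in nonincreasing order, then each set $\{i:u_i>t\}$ is an initial segment of $\sigma$, on which \eqref{eq:greedy} is an equality. The Lov\'asz extension $\hat g$ therefore satisfies
\begin{equation}\label{eq:lovasz}
\hat g(\bm u)\equiv\int_0^1g(\{i:u_i>t\})\,dt=\sum_iw_i^\sigma u_i.
\end{equation}

Given a probability distribution $\lambda$ over orderings, write $p_i(z)=\P_\lambda(w_i^\sigma>z)$ for $z\geq0$. Define
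\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\sum_i\int_0^\infty h_i\big(p_i(z)\big)\,dz,
\qquad
h_i(p)=
\begin{cases}
p-\kappa_ip^2/2,&p\leq1/\kappa_i,\\
1/(2\kappa_i),&p\geq1/\kappa_i.
\end{cases}
\end{equation}
Each $w_i^\sigma$ takes finitely many values, so the integrals are finite sums. Moreover, $h_i(p)=\max_{0\leq r\leq p}(r-\kappa_ir^2/2)$. Maximizing $\Phi$ is therefore a finite concave quadratic program.

Fix a maximizer $\lambda$ and put
\[
r_i(z)=\min\{p_i(z),1/\kappa_i\},\qquad
\beta_i(s)=\frac1{d_i}\int_0^\infty\big(r_i(z)-s\big)_+\,dz\quad(s\geq0).
\]
The bid function $\beta_i$ is continuous and piecewise linear. It is strictly decreasing on $[0,r_i(0)]$ and equals zero afterward. Consider the following strategies.
\begin{itemize}
\item The \textbf{common-level defense} draws one number $t$ uniformly from $[0,1]$ and bids $Y_i=\beta_i(t/\kappa_i)$ on every battlefield $i$.
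\item The \textbf{random-order attack} draws $\sigma$ from $\lambda$. On each battlefield $i$, with realized contribution $w=w_i^\sigma$, it draws $s_i$ uniformly between $\P_\lambda(w_i^{\sigma'}>w)$ and $\P_\lambda(w_i^{\sigma'}\geq w)$, where $\sigma'\sim\lambda$, and bids $X_i=\beta_i(s_i)$.
\end{itemize}

\begin{theorem}[Equilibrium]\label{thm:main}
Under Assumption~\ref{ass:sub}, for all costs, the random-order attack and the common-level defense form an equilibrium. The attacker's expected prize is
\begin{equation}\label{eq:value}
V=\max_\lambda\Phi(\lambda)=\max_{\bm u}\E\hat g(\bm u),
\end{equation}
where the second maximum is over attack rank vectors. Each player's expected cost on battlefield $i$ is
\[
e_i=\frac{\kappa_i}2\int_0^\infty r_i(z)^2\,dz.
\]
\end{theorem}

By Theorem~\ref{thm:marginals}, every equilibrium has these marginals, prizes, and costs. In particular, $\pi_A=V-\sum_ie_i$ and $\pi_D=g(\N)-V-\sum_ie_i$.

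Once the attacker has drawn $\sigma$, he acts as if he were in $n$ separate auctions with values $w_i^\sigma$ that only he observes. By \eqref{eq:greedy}, the true prize can only be more favorable to him. By \eqref{eq:lovasz}, the common-level defense holds him to the best such additive prize. The program selects a distribution of orderings under which he has no incentive to switch to another ordering.

We prove the theorem by establishing both inequalities in \eqref{eq:optimal} with $\Phi(\lambda)$ in place of $V$.

\smallskip\noindent\textbf{Step 1: Costs.}
By construction, $s_i$ is uniform on $[0,1]$, and for each $z$ the events $\{w_i^\sigma>z\}$ and $\{s_i<p_i(z)\}$ coincide up to a null set. Since $r_i\leq1$ and $\kappa_ir_i\leq1$,
\[
a_i\E X_i=\kappa_i\int_0^\infty\!\!\int_0^1(r_i(z)-s)_+\,ds\,dz=e_i,
\qquad
d_i\E Y_i=\int_0^\infty\!\!\int_0^1\big(r_i(z)-t/\kappa_i\big)_+\,dt\,dz=e_i.
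\]
Also, $h_i(p_i)=r_i-\kappa_ir_i^2/2$, so
\begin{equation}\label{eq:Phi2}
\Phi(\lambda)=\sum_i\Big[\int_0^\infty r_i(z)\,dz-e_i\Big].
\end{equation}

\smallskip\noindent\textbf{Step 2: The attacker's guarantee.}
Fix $\bm y$. We claim that, for each $i$,
\begin{equation}\label{eq:single}
\E\big[w_i^\sigma\mathbf 1\{X_i>y_i\}\big]+d_iy_i\geq\int_0^\infty r_i(z)\,dz.
\end{equation}
The right side equals $d_i\beta_i(0)$, so the claim is immediate if $y_i\geq\beta_i(0)$. Otherwise, there is a unique $\bar s\in[0,r_i(0)]$ with $\beta_i(\bar s)=y_i$, and $X_i>y_i$ exactly when $s_i<\bar s$. Using $\bar s\leq1/\kappa_i$,
\[
\E\big[w_i^\sigma\mathbf 1\{s_i<\bar s\}\big]
=\int_0^\infty\min\{p_i(z),\bar s\}\,dz
=\int_0^\infty\min\{r_i(z),\bar s\}\,dz
=\int_0^\infty r_i(z)\,dz-d_i\beta_i(\bar s).
\]
This proves \eqref{eq:single}. Apply \eqref{eq:greedy} to $S^>(\bm X,\bm y)$, sum \eqref{eq:single} over $i$, and subtract the attacker's costs. By \eqref{eq:Phi2}, $\E L^>(\bm X,\bm y)\geq\Phi(\lambda)$.

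\smallskip\noindent\textbf{Step 3: The first-order condition.}
The function $h_i$ is continuously differentiable, with $h_i'(p_i(z))=1-\kappa_ir_i(z)$. Define
\[
\Psi(\sigma)=\sum_i\int_0^{w_i^\sigma}\big(1-\kappa_ir_i(z)\big)\,dz.
\]
The derivative of $\Phi$ at $\lambda$ toward the point mass on $\sigma$ is $\Psi(\sigma)-\E_\lambda\Psi$, and it is nonpositive because $\lambda$ is a maximizer. Since $p_i(z)=r_i(z)$ wherever $1-\kappa_ir_i(z)\neq0$, every ordering satisfies
\begin{equation}\label{eq:foc}
\Psi(\sigma)\leq\E_\lambda\Psi
=\sum_i\int_0^\infty\big(1-\kappa_ir_i(z)\big)r_i(z)\,dz
=\Phi(\lambda)-\sum_ie_i.
\end{equation}

\smallskip\noindent\textbf{Step 4: The defender's guarantee.}
Fix $\bm x$. Let $t_i$ be the smallest $t\in[0,1]$ with $\beta_i(t/\kappa_i)\leq x_i$; it exists because $\beta_i(1/\kappa_i)=0$. Put $u_i=1-t_i$, and let $\sigma$ list these numbers in nonincreasing order. We have $i\in S^\geq(\bm x,\bm Y)$ exactly when $u_i\geq1-t$. Hence \eqref{eq:lovasz} gives $\E g(S^\geq(\bm x,\bm Y))=\sum_iw_i^\sigma u_i$. On the cost side,
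\[
a_ix_i\geq a_i\beta_i(t_i/\kappa_i)
=\int_0^\infty\big(\kappa_ir_i(z)-t_i\big)_+\,dz
\geq\int_0^{w_i^\sigma}\big[u_i-\big(1-\kappa_ir_i(z)\big)\big]\,dz.
\]
Summing over $i$ gives $\bm a\cdot\bm x\geq\sum_iw_i^\sigma u_i-\Psi(\sigma)$. Therefore, by \eqref{eq:foc},
\[
\E L^\geq(\bm x,\bm Y)\leq\Psi(\sigma)+\sum_ie_i\leq\Phi(\lambda).
\]
Lemma~\ref{lem:value} now shows that $V=\Phi(\lambda)$ and that the strategies form an equilibrium.

\smallskip\noindent\textbf{Step 5: The second formula.}
Fix a realization $\bm u$ in the rank game and an ordering $\sigma$ that sorts it. For any defense rank vector, \eqref{eq:greedy} and \eqref{eq:lovasz} give
\[
\E g(\{i:u_i>v_i\})\geq\sum_iw_i^\sigma\,\P(v_i<u_i)=\hat g(\bm u),
\]
with equality when $v_1=\cdots=v_n$. Equal ranks are thus a dominant strategy for the defender, and Proposition~\ref{prop:rank} gives $V=\max_{\bm u}\E\hat g(\bm u)$. The proof of Theorem~\ref{thm:main} is complete.

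\paragraph{Identical battlefields.}
Suppose that $\kappa_i=\kappa$ for all $i$, and write $h$ for the common function $h_i$. Suppose also that $g$ depends only on $|S|$, with increments $\delta_1\geq\cdots\geq\delta_n\geq\delta_{n+1}=0$. Then $\Phi$ is concave and invariant under relabeling the battlefields, so the uniform distribution over orderings maximizes it. We obtain
\begin{equation}\label{eq:count}
V=n\sum_{k=1}^n(\delta_k-\delta_{k+1})\,h(k/n).
\end{equation}
For the weakest-link prize, this reduces to the known value $nh(1/n)$ \citep{KR2018}.

\subsection{Sharpness}\label{subsec:sharp}

A strategy is \emph{comonotone} if all its bids are nonincreasing functions of one random variable. The common-level defense has this property. The next result shows that it cannot be extended to a larger class of prizes.

\begin{proposition}[Sharpness]\label{prop:sharp}
The defender has a comonotone equilibrium strategy for all costs if and only if $g$ is submodular.
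\end{proposition}

If submodularity fails, some two battlefields are complements for the attacker, given the outcomes elsewhere. Suitable costs make those other outcomes nearly certain. The defender then does better by protecting one of the two heavily when she protects the other lightly. Appendix~\ref{app:sharp} makes this comparison in the rank game.

\section{Optimal network defense}\label{sec:network}

We now turn to the game of \citet{APM2023}. The battlefields are the nodes of a simple graph $G=(\N,E)$ with $E\neq\varnothing$. The defender keeps an edge only if she wins both endpoints, so $g(S)$ is the fraction of edges that meet $S$. This function is submodular. The players have General Lotto budgets, and $\kappa=B_D/B_A$. We write $V(G)$ for the attacker's equilibrium share of edges and $h$ for the function in \eqref{eq:Phi} at this $\kappa$.

\subsection{The value on an arbitrary graph}\label{subsec:graphvalue}

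In an ordering $\sigma$, the contribution of node $i$ is $o_i^\sigma/|E|$, where $o_i^\sigma$ counts its neighbors that come later. The Lov\'asz extension is the average of $\max\{u_i,u_j\}$ over edges. Theorem~\ref{thm:main} and Proposition~\ref{prop:rank} therefore give the following solution.

\begin{proposition}[Network equilibrium]\label{prop:network}
For every graph and all budgets, the strategies of Theorem~\ref{thm:main}, with $a_i=\kappa$ and $d_i=1$ and rescaled to exhaust the budgets, form an equilibrium. Its value is
\begin{equation}\label{eq:graph}
V(G)=\max_\lambda\frac1{|E|}\sum_{i\in\N}\sum_{k=1}^{\deg(i)}h\big(\P_\lambda(o_i^\sigma\geq k)\big)
=\max_{\bm u}\frac1{|E|}\sum_{\{i,j\}\in E}\E\max\{u_i,u_j\}.
\end{equation}
\end{proposition}

The first objective depends on $\lambda$ through $2|E|$ probabilities. By Carath\'eodory's theorem, the attacker needs at most $2|E|+1$ orderings.

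For the complete graph $K_m$, the increments are $\delta_k=(m-k)/\binom m2$, and \eqref{eq:count} gives
\begin{equation}\label{eq:complete}
V(K_m)=\frac2{m-1}\sum_{k=1}^{m-1}h(k/m).
\end{equation}
When $\kappa\leq m/(m-1)$, this equals $1-\kappa(2m-1)/(6m)$. The value $V(K_2)$ is $1-\kappa/4$ for $\kappa\leq2$ and $1/\kappa$ for $\kappa\geq2$. \citet{APM2023} show that $V(K_2)$ is the value on every bipartite graph. For an arbitrary graph on $n$ nodes, their bounds read
\begin{equation}\label{eq:APM}
\frac n{n-1}\,h\Big(\frac{n-1}n\Big)\leq V(G)\leq V(K_2).
\end{equation}

\subsection{The hardest and easiest networks to defend}\label{subsec:extremes}

Let $\chi$ be the chromatic number of $G$ and $\chi_f$ its fractional chromatic number. Recall that $1/\chi_f$ is the largest $q$ for which some random independent set contains each node with probability $q$. Every smaller probability is attainable by deleting nodes at random.

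\begin{theorem}[Extremal networks]\label{thm:extremal}
Let $G$ have $n$ nodes.

(i) $V(K_\chi)\leq V(G)\leq V(K_2)$.

(ii) $V(G)=V(K_2)$ if and only if $\chi_f\leq\max\{2,\kappa\}$.

(iii) If $\kappa<n$, the complete graph is the unique graph on $n$ nodes that minimizes $V$. If $\kappa\geq n$, every graph on $n$ nodes has value $1/\kappa$.
\end{theorem}

The upper bound in part (i) is that of \eqref{eq:APM}, and part (ii) identifies all cases in which it is attained. By part (iii), the best lower bound for $n$ nodes is $V(K_n)$. For $n\geq3$, this strictly exceeds the lower bound in \eqref{eq:APM} at every budget ratio. Indeed, $h(p)/p$ is strictly decreasing, so $h(k/n)>\frac k{n-1}h(\frac{n-1}n)$ for $1\leq k<n-1$; summing in \eqref{eq:complete} gives the comparison.

The attacker wastes resources whenever he takes both endpoints of an edge. A weak attacker avoids this waste by attacking a random independent set. To use his budget efficiently, he must attack each node with probability $1/\kappa$, which is possible exactly when $\chi_f\leq\kappa$. Appendix~\ref{app:extremal} proves the theorem.

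\paragraph{Implication.}
Density alone does not protect a network. When $\kappa<3$, a triangle gives the defender a larger share than any complete bipartite graph. The benefit of network design is also limited: with equal budgets, no network gives her a share of $1/3$, and by the four-color theorem no planar network gives her more than $7/24$.

Part (ii) also explains why \eqref{eq:graph} takes the form of an optimization problem.

\begin{proposition}[Complexity]\label{prop:hard}
Given a graph $G$ and an integer $\kappa\geq2$, it is NP-hard to decide whether $V(G)=1/\kappa$.
\end{proposition}

To see this, note that answering the question for $\kappa=2,\ldots,n$ determines $\lceil\chi_f\rceil$, which is within a factor of two of $\chi_f$. \citet{LY1994} prove that, for some $\varepsilon>0$, approximating $\chi_f$ within a factor $n^\varepsilon$ is NP-hard.

\begin{example}[Odd cycles]\label{ex:cycles}
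For a cycle $C_n$ with $n$ odd,
\[
V(C_n)=h\Big(\frac{n-1}{2n}\Big)+h\Big(\frac{n+1}{2n}\Big).
\]
\end{example}

To derive this formula, let $q$ be the expected fraction of nodes with $o_i^\sigma=2$. These nodes form an independent set, so $q\leq(n-1)/(2n)$. Since $\sum_io_i^\sigma=n$, the expected fraction with $o_i^\sigma\geq1$ is $1-q$. By concavity, the first objective in \eqref{eq:graph} is at most $h(q)+h(1-q)$, which is nondecreasing for $q\leq1/2$. The bound is attained by placing a largest independent set first and rotating the ordering uniformly around the cycle.

For the triangle with $B_A=B_D=5/18$, the attacker orders the nodes uniformly at random. He bids uniformly on $[1/9,1/3]$ at the first node, uniformly on $[0,1/9]$ at the second, and zero at the third. The defender chooses one of these three distributions with equal probabilities, makes one draw from it, and bids that amount at all three nodes. She keeps $5/18$ of the edges in expectation. The bounds in \eqref{eq:APM} place this share only between $1/4$ and $1/3$.

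\section{Concluding remarks}\label{sec:conclusion}

For every monotone prize, equilibrium marginals are unique and the division of the prize is determined by a game between joint distributions of ranks. When battlefields are complements for one player, equal ranks are a dominant strategy for her in that game, and a concave quadratic program yields an equilibrium of the contest. This solves the network General Lotto game on every graph, and equally its versions with weighted edges or hyperedges.

Our analysis requires a constant-sum prize and either linear costs or budgets in expectation. It does not cover the exact budgets of the Colonel Blotto game. Theorem~\ref{thm:marginals} and Proposition~\ref{prop:rank} apply to majority rule, but Theorem~\ref{thm:main} does not, because that prize is neither submodular nor supermodular. We leave open the explicit solution of the majority contest with five or more battlefields.

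\appendix

\section{Proofs for Section~\ref{sec:equilibrium}}

\subsection{Proof of Lemma~\ref{lem:value}}\label{app:value}

\noindent\textit{Finite approximation.}
Choose $K$ with $K\min_id_i\geq g(\N)$, and let $\varepsilon=K/m$ for a positive integer $m$. Restrict both players to the grid $\{0,\varepsilon,\ldots,K\}^n$ and use the payoff $L^\geq$. This finite zero-sum game has a value $V_\varepsilon$ and minimax strategies $\bm X^\varepsilon,\bm Y^\varepsilon$.

Rounding any $\bm x\in\mathbb R_+^n$ down to the grid leaves $S^\geq$ unchanged against grid bids and weakly lowers cost. Hence $\E L^\geq(\bm x,\bm Y^\varepsilon)\leq V_\varepsilon$ for all $\bm x$. Rounding any $\bm y\in[0,K]^n$ up to the grid leaves $S^\geq$ unchanged against grid bids and adds at most $\varepsilon\sum_id_i$ to cost. If instead some $y_i>K$, then $L^\geq(\bm x,\bm y)\geq g(\N)-\bm a\cdot\bm x=L^\geq(\bm x,\bm0)$. Hence $\E L^\geq(\bm X^\varepsilon,\bm y)\geq V_\varepsilon-\varepsilon\sum_id_i$ for all $\bm y$.

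Along a subsequence with $\varepsilon\to0$, the strategies converge weakly to some $\bm X,\bm Y$ on $[0,K]^n$, and the bounded sequence $V_\varepsilon$ converges to some $V$. Because $g$ is monotone, $L^\geq$ is upper semicontinuous in $\bm x$ and $L^>$ is lower semicontinuous in $\bm y$. The portmanteau theorem and $L^>\leq L^\geq$ give
\begin{equation}\label{eq:weak}
\E L^\geq(\bm X,\bm y)\geq V\quad\text{for all }\bm y,\qquad
\E L^>(\bm x,\bm Y)\leq V\quad\text{for all }\bm x.
\end{equation}

\noindent\textit{Ties.}
For fixed $\bm x,\bm y$ and all sufficiently small $\delta>0$,
\[
S^\geq(\bm x,\bm y+\delta\bm1)=S^>(\bm x,\bm y),\qquad
S^>(\bm x+\delta\bm1,\bm y)=S^\geq(\bm x,\bm y).
\]
Apply \eqref{eq:weak} at $\bm y+\delta\bm1$ and $\bm x+\delta\bm1$, and let $\delta\downarrow0$. Bounded convergence of the prize terms gives \eqref{eq:optimal}. This argument applies to any strategies that satisfy \eqref{eq:weak}.

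\smallskip\noindent\textit{Equilibria.}
Since $L^>\leq L\leq L^\geq$, any pair satisfying \eqref{eq:optimal} is a saddle point of $\E L$ with value $V$. All saddle points have the same value, so $V$ is unique. Conversely, an equilibrium is a saddle point of $\E L$, necessarily with value $V$. Its strategies satisfy \eqref{eq:weak} and hence \eqref{eq:optimal}.

\subsection{Proof of Proposition~\ref{prop:rank}}\label{app:rank}

\noindent\textit{Part (i).}
Let $\bm X,\bm Y$ be optimal, and let $F_i$ be the distribution function of $Y_i$. Define $\varphi_i(t)=\inf\{b\geq0:F_i(b)\geq t\}$ for $t\in[0,1)$, and write $\varphi(\bm u)=(\varphi_i(u_i))_i$. Ranks equal one with probability zero. For every defense rank vector $\bm v$, the variable $\varphi_i(v_i)$ is distributed as $Y_i$. For every attack rank vector $\bm u$, \eqref{eq:proportional} gives
\[
\P(\varphi_i(u_i)>b)=\P(u_i>F_i(b))=\min\{1,\P(Y_i>b)/\kappa_i\}=\P(X_i>b).
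\]
Thus $\E[\bm a\cdot\varphi(\bm u)]=\E[\bm d\cdot\varphi(\bm v)]$ for all rank vectors. Since each $\varphi_i$ is nondecreasing,
\[
S^>(\varphi(\bm u),\varphi(\bm v))\subseteq\{i:u_i>v_i\}\subseteq S^\geq(\varphi(\bm u),\varphi(\bm v)).
\]
Consequently,
\begin{equation}\label{eq:sandwich}
\E L^>(\varphi(\bm u),\varphi(\bm v))\leq\E g(\{i:u_i>v_i\})\leq\E L^\geq(\varphi(\bm u),\varphi(\bm v)).
\end{equation}

Given $\bm X$, draw each $u_i^*$ from the conditional distribution of an attack rank $u_i$ given $\varphi_i(u_i)=X_i$. Then $\bm u^*$ is an attack rank vector and $\varphi(\bm u^*)=\bm X$ almost surely. Construct $\bm v^*$ from $\bm Y$ in the same way. By \eqref{eq:optimal} and \eqref{eq:sandwich}, $\bm u^*$ obtains at least $V$ against every $\bm v$, and $\bm v^*$ concedes at most $V$ against every $\bm u$.

\smallskip\noindent\textit{Part (ii).}
Put $\kappa=B_D/B_A$. Theorem~\ref{thm:marginals} gives $\kappa\,\E\sum_iX_i=\E\sum_iY_i\equiv e$. If $e=0$, both players bid zero, and \eqref{eq:optimal} gives $g(\N)\leq V\leq0$, a contradiction. Let $c=B_D/e$. Then $c\bm X$ and $c\bm Y$ exhaust the budgets. If $\bm Y'$ satisfies the defender's budget, optimality of $\bm X$ against $\bm Y'/c$ gives
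\[
\E g\big(S^>(c\bm X,\bm Y')\big)\geq V+e-\frac1c\,\E\sum_iY_i'\geq V.
\]
Similarly, if $\bm X'$ satisfies the attacker's budget, then
\[
\E g\big(S^\geq(\bm X',c\bm Y)\big)\leq V-e+\frac\kappa c\,\E\sum_iX_i'\leq V.
\]

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Sufficiency follows from Theorem~\ref{thm:main}. If $g$ is not submodular, there are a set $T$ and distinct $i,j\notin T$ such that
\[
\delta=g(T\cup\{i,j\})-g(T\cup\{i\})-g(T\cup\{j\})+g(T)>0.
\]
Take $\varepsilon\in(0,1)$. Set $\kappa_i=\kappa_j=1$, $\kappa_k=\varepsilon$ for $k\in T$, and $\kappa_k=1/\varepsilon$ for all other $k$. In the rank game, the attacker wins battlefield $k$ with probability $\E u_k$. He therefore loses each battlefield in $T$ with probability $\varepsilon/2$, wins each one outside $T\cup\{i,j\}$ with probability $\varepsilon/2$, and wins each of $i$ and $j$ with probability $1/2$. For any rank vectors, his payoff is within $\eta=n\varepsilon g(\N)/2$ of
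\[
c_0+\delta\,\P(u_i>v_i,\ u_j>v_j),\qquad
c_0=\tfrac12\big[g(T\cup\{i\})+g(T\cup\{j\})\big].
\]

If the defender takes $v_j=1-v_i$, the displayed probability is
\[
\E(u_i+u_j-1)_+\leq\E(u_i-\tfrac12)_++\E(u_j-\tfrac12)_+=\tfrac14.
\]
Hence $V\leq c_0+\delta/4+\eta$.

Suppose that some optimal defense is comonotone. It is then distributed as $\varphi(t,\ldots,t)$ with $t$ uniform on $[0,1]$. By \eqref{eq:sandwich}, the rank vector $(t,\ldots,t)$ concedes at most $V$. Against it, an attack with $u_i=u_j$ makes the displayed probability $1/2$, so $V\geq c_0+\delta/2-\eta$. The two bounds are incompatible when $\eta<\delta/8$.

\section{Proof of Theorem~\ref{thm:extremal}}\label{app:extremal}

We use the second formula in \eqref{eq:graph}. For an attack rank vector $\bm u$, put $S_t=\{i:u_i>t\}$. Each node belongs to $S_t$ with probability $q(t)=\min\{1,(1-t)/\kappa\}$.

\smallskip\noindent\textit{Part (i).}
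For every edge $\{i,j\}$,
\begin{equation}\label{eq:edge}
\E\max\{u_i,u_j\}=\int_0^1\P(i\in S_t\text{ or }j\in S_t)\,dt
\leq\int_0^1\min\{1,2q(t)\}\,dt=V(K_2).
\end{equation}
This is the upper bound. For the lower bound, take a maximizing rank vector for $K_\chi$ and permute its components uniformly at random. Every pair of components then has expected maximum $V(K_\chi)$. Fix a proper coloring of $G$ with $\chi$ colors, and give each node the component indexed by its color. This is an attack rank vector for $G$ under which every edge has expected maximum $V(K_\chi)$.

\smallskip\noindent\textit{Part (ii).}
Suppose that $V(G)=V(K_2)$. A maximizing $\bm u$ attains equality in \eqref{eq:edge} on every edge. For almost every $t$ with $q(t)\leq1/2$, it follows that $S_t$ is almost surely independent, so $1/\chi_f\geq q(t)$. These values of $q(t)$ come arbitrarily close to $\min\{1/2,1/\kappa\}$. Hence $\chi_f\leq\max\{2,\kappa\}$.

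Conversely, suppose that $\chi_f\leq\max\{2,\kappa\}$. If $\kappa\geq2$, choose a random independent set $I$ containing each node with probability $1/\kappa$, and independently choose $\tau$ uniform on $[0,1]$. Then $u_i=\tau\mathbf 1\{i\in I\}$ defines an attack rank vector. On every edge, $\max\{u_i,u_j\}=u_i+u_j$, whose expectation is $1/\kappa=V(K_2)$. If $\kappa<2$, then $\chi_f\leq2$. An independent set contains fewer than half the nodes of an odd cycle, so $G$ has no odd cycle. Thus $\chi=2$, and part (i) gives equality.

\smallskip\noindent\textit{Part (iii).}
For $m\geq3$ and $1\leq k\leq m-2$, concavity of $h$ gives
\[
h\Big(\frac k{m-1}\Big)\geq\frac{m-1-k}{m-1}\,h\Big(\frac km\Big)+\frac k{m-1}\,h\Big(\frac{k+1}m\Big).
\]
When these inequalities are summed over $k$, each $h(j/m)$ with $1\leq j\leq m-1$ receives coefficient $(m-2)/(m-1)$. By \eqref{eq:complete}, $V(K_{m-1})\geq V(K_m)$. If $\kappa<m$, the inequality for $k=1$ is strict, because $h$ is strictly concave on $[0,1/\kappa]$ and hence is not affine on $[1/m,2/m]$.

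If $G$ is not complete, then $2\leq\chi\leq n-1$. For $\kappa<n$, part (i) therefore gives
\[
V(G)\geq V(K_\chi)\geq V(K_{n-1})>V(K_n).
\]
For $\kappa\geq n$, every graph on $n$ nodes has $\chi_f\leq n\leq\kappa$, and part (ii) gives $V(G)=1/\kappa$.

\end{document}
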